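\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}
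\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Coxeter Elements and Periodic Categories for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Coxeter element of a simply-laced Weyl group comes from a category: the
derived category of a Dynkin quiver. Its factorizations into reflections are
the exceptional sequences, its divisors (the noncrossing partitions) are the
thick subcategories, and the element itself is, up to a shift, the Serre
functor. Coxeter elements and noncrossing partitions make sense for all
well-generated complex reflection groups, and they are counted by the same
formulas. Quivers cannot account for this, because their Euler forms are real.

In this paper we construct such a category for every irreducible
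well-generated group generated by reflections of order two, with the single
exception of $G_{27}$. The non-real groups covered are $G(e,e,n)$, $G_{24}$,
$G_{29}$, $G_{33}$ and $G_{34}$. The category is smooth and proper. It has a
semiorthogonal decomposition whose orbit under mutations is finite and
coincides with the set of reduced factorizations of the Coxeter element. The
subcategories occurring in this orbit are the noncrossing partitions, and the
Euler form gives the reflection representation.

The idea is to put at each vertex of a diagram, instead of vector spaces, a
category whose exact triangles of endofunctors realize non-degenerate triangles
in the complex plane. For most groups this is the homotopy category of complexes
with $\partial^e=0$. For Klein's group $G_{24}$ it is the derived category of
the elliptic curve with complex multiplication by $\Z[(1+\sqrt{-7})/2]$.

We also compute the period of the Coxeter functor. Apart from the case of
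$G_{24}$, our categories are derived categories of finite-dimensional algebras,
and these algebras are twisted fractionally Calabi--Yau of dimension
$2-2/e-2/h$. For instance, $G_{34}$ gives an algebra with $12$ simple modules
and dimension $9/7$.

Our starting point is the paper of Kirillov and Thind \cite{KT}, where a root
system is studied through a Coxeter element and an associated periodic category.
For Weyl groups, the link between quivers and noncrossing partitions is due to
Ingalls and Thomas \cite{IT}; see also \cite{CB,HK}. The closest earlier work
known to us is that of Heng \cite{He} and Elias and Heng \cite{EH}, who reach
all real reflection groups by using coefficients in fusion categories. The
coefficients used here go back to Kapranov \cite{Ka} and Khovanov \cite{Kh}. We
rely on Bessis' theory of dual braid monoids and on the known presentations of
complex braid groups. For the exceptional groups these published results were
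obtained with a computer; no further machine computation is used.

The following notation is fixed for the whole paper:

$W$---an irreducible complex reflection group of rank $n$, generated by $n$
reflections of order two

$d_1\le\dots\le d_n=h$---the degrees of $W$

$C\in W$---a Coxeter element, i.e., a regular element of order $h$

$\ell$---the length function on $W$ with respect to all reflections

$\Br_n$---the usual braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$

\section{Motivation: Coxeter elements and categories}\label{s:motivation}

Call a factorization $w=w_1\cdots w_k$ in $W$ {\em additive} if
$\ell(w)=\sum\ell(w_i)$. Let $\Red(w)$ be the set of additive factorizations of
$w$ into reflections. The set $\NC$ of {\em noncrossing partitions} consists of
all elements which occur in additive factorizations of $C$.

For a root system of type $ADE$, Conjecture~1.1 of \cite{KT} describes a
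triangulated category in which the roots are objects, the inner product is the
symmetrized Euler form, and $C$ is a periodic functor satisfying Serre duality.
As explained there, quiver representations provide such a category. Our main
result is a counterpart of this picture for complex groups.

\begin{thm}\label{t:main}
Let $W\ne G_{27}$. There exist a smooth and proper dg category $\D$ over $\CC$
and admissible subcategories $\D_w$, $w\in\NC$, with $\D_1=0$ and $\D_C=\D$,
which have the following properties.
\begin{enumerate}
\item The map $w\mapsto\D_w$ is injective. For $u,v,w\in\NC$, there is a
  semiorthogonal decomposition $\D_w=\<\D_u,\D_v\>$ if and only if $w=uv$ is an
  additive factorization.
\item The decompositions $\D=\<\D_{r_1},\dots,\D_{r_n}\>$, where
  $(r_1,\dots,r_n)\in\Red(C)$, form one complete orbit under mutations. This
  orbit is isomorphic to $\Red(C)$ as a $\Br_n$-set. All the categories $\D_{r_i}$
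  are equivalent to one category $\A$. If $W=G_{24}$, then $\A=D^b(E)$ for an
  elliptic curve $E$. Otherwise $\A=D^b(A_{e-1})$, where $e$ is the integer
  defined in Section~\ref{s:prelim}.
\item The Grothendieck group of $\D$ gives a space $K\simeq\CC^n$ with a
  sesquilinear Euler form $\<\cdot,\cdot\>$. The Hermitian form
  $(x,y)=\<x,y\>+\overline{\<y,x\>}$ is positive definite, and $K$ is a
  reflection representation of $W$. The classes of objects of $\D_w$ span
  $\im(1-w)$, and $\<x,y\>=(x,(1-C)^{-1}y)$.
\item The Serre functor $S$ of $\D$ satisfies $S(\D_w)=\D_{CwC^{-1}}$.
\item If $W\ne G_{24}$, then $\D\simeq D^b(\Lambda)$ for a finite-dimensional
  algebra $\Lambda$ whose quiver is acyclic and has $(e-1)n$ vertices, and
  $$
  S^{eh}(\Lambda)\simeq\Lambda[2eh-2e-2h]\quad\text{in }D^b(\Lambda).
  $$
\end{enumerate}
\end{thm}

An irreducible well-generated group containing reflections of higher order has
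the same noncrossing partitions and factorizations as some real group
\cite{B2}. Thus parts (1), (2) and (4) account for the noncrossing partitions
of all irreducible well-generated groups other than $G_{27}$.

Two questions are not settled here. We have no construction for $G_{27}$;
Remark~\ref{r:G27} says what is missing. Also, the theorem describes the
subcategories reachable by mutations. We do not claim to classify all
admissible subcategories of $\D$, or all its exceptional objects.

\section{Preliminaries}\label{s:prelim}

We write $\br_m(a,b)$ for the relation $aba\cdots=bab\cdots$ with $m$ factors on
each side. The group $\Br_n$ acts on $n$-tuples of elements of any group by
Hurwitz moves: $\sigma_i$ replaces the entries $(a,b)$ in positions $i,i+1$ by
$(aba^{-1},a)$. A pair $(a,b)$ is fixed by the $m$-th power of this move if and
only if $\br_m(a,b)$ holds.

We attach to $W$ a diagram with vertices $1,\dots,n$ and labels $m_{ij}$, where
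$m_{ij}=2$ means that there is no edge. If $W$ is real, this is the Coxeter
diagram, and we let $e$ be the maximum of $3$ and its labels. Otherwise, by the
Shephard--Todd classification, $W$ occurs in the table below. Its diagram
consists of a triangle with $m_{12}=e$, $m_{13}=m_{23}=3$, and of chains of
edges labelled $3$ attached to the vertices of the triangle. The triangle
carries an additional label $m'$.
$$
\begin{array}{l|c|c|c}
W&e&m'&\text{lengths of the chains at }1,2,3\\ \hline
G(e,e,n),\ e,n\ge3&e&3&0,\ 0,\ n-3\\
G_{29}&4&3&1,\ 0,\ 0\\
G_{33}&3&3&1,\ 1,\ 0\\
G_{34}&3&3&1,\ 2,\ 0\\
G_{24}&4&4&0,\ 0,\ 0\\
G_{27}&5&4&0,\ 0,\ 0
\end{array}
$$
We number the vertices so that each $j>1$, other than the third vertex of a
triangle, has exactly one neighbor $i<j$.

Let $B$ be the braid group of $W$. The next theorem collects the results about
$B$ that we need. Parts (1) and (2) are in \cite{B2}, which extends
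\cite{B1,BC}; the formula in part (2) was found by Chapoton \cite{Ch}. For part
(3), see \cite{B1} for real groups and \cite{BMR,BC} for $G(e,e,n)$. For the
other groups the presentations were found in \cite{BM} and established in
\cite{BM,B2}; their occurrence on factorizations of the Coxeter element is
described in \cite{MM}.

\begin{thm}\label{t:known}
\par\indent
\begin{enumerate}
\item The projection $B\to W$ has a section $w\mapsto\tilde w$ over $\NC$ such
  that $\tilde w=\tilde u\tilde v$ for every additive factorization $w=uv$. For
  each $w\in\NC$, Hurwitz moves act transitively on $\Red(w)$.
\item The number of additive factorizations $C=w_1\cdots w_k$, with trivial
  factors allowed, is $\prod_i\bigl((k-1)h+d_i\bigr)/d_i$. Moreover,
  $\sum_i(d_i-1)=nh/2$.
\item For a suitable Coxeter element $C$ there is $(s_1,\dots,s_n)\in\Red(C)$
  such that $B$ is presented by the generators $\tilde s_i$, the relations
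  $\br_{m_{ij}}(\tilde s_i,\tilde s_j)$ and, if the diagram has a triangle, the
  relation
  \begin{equation}\label{e:extra}
  \br_{m'}(\tilde s_1,\ \tilde s_2\tilde s_3\tilde s_2^{-1}).
  \end{equation}
  The root lines of $s_i,s_j$ meet at the angle $\pi/m_{ij}$, and those of
  $s_1,s_2s_3s_2$ at the angle $\pi/m'$.
\end{enumerate}
\end{thm}

Any two Coxeter elements are related by an automorphism of $W$ preserving the
set of reflections \cite{RRS}. So we may take $C$ as in part (3).

\begin{remark}
In the sources, \eqref{e:extra} is written as a positive relation. Denote
$\tilde s_1,\tilde s_2,\tilde s_3$ by $a,b,c$. The relation given there is
$(cab)^2=(abc)^2$ if $m'=3$, $b(abc)^2ab=(abc)^3$ for $G_{24}$, and
$ab(abc)^2ab=b(abc)^3$ for $G_{27}$. To compare the two forms, put $z=ab$,
$y=acb$, $a'=b^{-1}ab$. The relations $\br_3(a,c)$ and $\br_3(b,c)$ give
$$
czcz=y\,a'ca',\qquad zczc=y\,ca'c .
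$$
In addition, $bzy=zyc$ if $e=4$, and $z^2y=bzyc$ if $e=5$. After cancellation,
the positive relation becomes $\br_{m'}(a',c)$ in each case, and this is a
conjugate of \eqref{e:extra}.

The ordering of the generators matters only through the cyclic order of
$a,b,c$, which is the one appearing in the positive relation. Any two orderings
with this cyclic order differ by commutations and cyclic rotations, which only
conjugate the product.
\end{remark}

All categories below are idempotent complete pretriangulated dg categories over
$\CC$, and functors are taken in the dg sense. We use the basic properties of
admissible subcategories from \cite{BK}. In a semiorthogonal decomposition
$\<\A_1,\dots,\A_n\>$ we have $\Hom(\A_j,\A_i)=0$ for $i<j$. Let $\iota_i$ be the
embedding of $\A_i$ and $\iota_i^R$ its right adjoint. The functor
$\iota_i^R\iota_j$ is the {\em gluing functor} of the pair $(\A_i,\A_j)$. The left
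mutation through $\A_i$ is $L_{\A_i}=\cone(\iota_i\iota_i^R\to\id)$. The group
$\Br_n$ acts on decompositions: $\sigma_i$ replaces $(\A_i,\A_{i+1})$ by
$(L_{\A_i}\A_{i+1},\A_i)$.

Every functor $\A_2\to\A_1$ between smooth and proper categories is the gluing
functor of a smooth and proper category $\<\A_1,\A_2\>$, unique up to
equivalence \cite{Or}.

\begin{defi}
A functor $\A_2\to\A_1$ is {\em $m$-periodic} if $\sigma_1^m$ fixes the
corresponding decomposition $\<\A_1,\A_2\>$.
\end{defi}

Such functors are studied in \cite{DKS}. The property is unchanged by
composition with equivalences. The zero functor is $2$-periodic. An equivalence
is $3$-periodic, as for the quiver $A_2$. A spherical functor is $4$-periodic
\cite{HLS,DKSS}.

\section{Admissible subcategories and braid relations}\label{s:group}

In this section we turn mutation of subcategories into conjugation in a group.
This will reduce the finiteness of an orbit to a few conditions in rank two. The
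tool is the spherical twist of Seidel and Thomas \cite{ST}.

\begin{prop}\label{p:group}
Let $\D$ be smooth and proper. There exist a group $G$ and an injective map $g$
from the set of admissible subcategories of $\D$ to $G$ such that
$$
g(\<\B,\B'\>)=g(\B)g(\B')
$$
for every semiorthogonal pair $\B,\B'$. In particular, $g$ takes mutations to
Hurwitz moves.
\end{prop}

\begin{proof}
Write $\D$ as the category of perfect modules over a dg algebra $\Gamma$. For
$d\ge1$, let $\C_d$ be the category of perfect modules over the trivial
extension $\Gamma\oplus\Gamma^*[-d]$. Let $F\colon\D\to\C_d$ be induction and $R$
restriction, so that $RF=\id\oplus S[-d]$. The bimodule $\Gamma^*$ is invertible,
so this adjunction is spherical \cite{Se}, and the cone of its unit is $S[-d]$.

Let $\iota\colon\B\to\D$ be an admissible subcategory. Put $P_\B=\iota\iota^R$ and
$$
T_\B=\cone(FP_\B R\to\id)\colon\C_d\to\C_d .
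$$
We use the following result (\cite[Theorem 4.14]{HLS}; see also \cite{AA}). If
the cone of the unit of a spherical functor is a shift of the Serre functor of
its source, then its restrictions to the two components of a semiorthogonal
decomposition are spherical, and its twist is the product of their twists.

It follows that $F\iota$ is spherical, so $T_\B$ is an autoequivalence. The cone
of the unit of $F\iota$ is $\iota^RS\iota[-d]$, a shift of the Serre functor of
$\B$. Hence the same result applies to $F\iota$, and we get
$T_{\<\B,\B'\>}\simeq T_\B T_{\B'}$ for all semiorthogonal pairs. Let $G$ be the
product over all $d$ of the groups of isomorphism classes of autoequivalences of
$\C_d$, and let $g(\B)$ be the family of the twists $T_\B$. Since
$\<\B,\B'\>=\<L_\B\B',\B\>$, we have $g(L_\B\B')=g(\B)g(\B')g(\B)^{-1}$.

It remains to prove injectivity. Let $Q\colon\C_d\to\D$ be induction along the
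projection onto $\Gamma$, so that $QF=\id$. For $X\in\D$, the object $QT_\B FX$
is the cone of a map $P_\B X\oplus P_\B SX[-d]\to X$ whose first component is the
counit. Thus there is an exact triangle
$$
P_\B SX[-d]\to L_\B X\to QT_\B FX .
$$
Suppose that $g(\B)=g(\B')$ and $X\in\B'$. The triangle for $\B'$ shows that
$QT_{\B'}FX\simeq P_{\B'}SX[1-d]$. So for every $d$ the object $L_\B X$ is an
extension of $P_{\B'}SX[1-d]$ by $P_\B SX[-d]$. Since $\D$ is proper, for large
$d$ there are no nonzero maps from $L_\B X$ to either of these. Hence $L_\B X=0$,
that is, $X\in\B$. By symmetry, $\B=\B'$.
\end{proof}

\begin{defi}\label{d:type}
A decomposition $\D=\<\A_1,\dots,\A_n\>$ of a smooth and proper category is {\em
of type $W$} if the gluing functor of $(\A_i,\A_j)$ is $m_{ij}$-periodic for all
$i<j$ and, when the diagram has a triangle, the gluing functor of
$(\A_1,L_{\A_2}\A_3)$ is $m'$-periodic.
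\end{defi}

\begin{thm}\label{t:criterion}
Let $\D=\<\A_1,\dots,\A_n\>$ be of type $W$. Then there are admissible
subcategories $\D_w$, $w\in\NC$, such that:
\begin{enumerate}
\item $\D_{s_i}=\A_i$, and $\D_w=\<\D_u,\D_v\>$ for every additive factorization
  $w=uv$.
\item The map $(r_1,\dots,r_n)\mapsto\<\D_{r_1},\dots,\D_{r_n}\>$ is a
  $\Br_n$-equivariant surjection from $\Red(C)$ onto the orbit of the given
  decomposition.
\item $S(\D_w)=\D_{CwC^{-1}}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:group}, the elements $g(\A_i)$ satisfy the relations of
Theorem~\ref{t:known}(3). So there is a homomorphism $\gamma\colon B\to G$ with
$\gamma(\tilde s_i)=g(\A_i)$.

By Theorem~\ref{t:known}(1), lifting factorizations to $B$ commutes with Hurwitz
moves, and every $(r_1,\dots,r_n)\in\Red(C)$ equals $\beta(s_1,\dots,s_n)$ for
some $\beta\in\Br_n$. The decomposition
$\<\B_1,\dots,\B_n\>=\beta\<\A_1,\dots,\A_n\>$ therefore satisfies
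$g(\B_i)=\gamma(\tilde r_i)$. More generally, if $w=r_i\cdots r_j$, then
$g(\<\B_i,\dots,\B_j\>)=\gamma(\tilde w)$. Every $w\in\NC$ occurs in this way, and
$g$ is injective. So we can define $\D_w$ as the unique admissible subcategory
with $g(\D_w)=\gamma(\tilde w)$. Parts (1) and (2) follow.

For (3), put $u=Cw^{-1}$. The factorizations $C=uw=(CwC^{-1})u$ are additive, so
$\D=\<\D_u,\D_w\>=\<\D_{CwC^{-1}},\D_u\>$. By Serre duality,
$\D=\<S(\D_w),\D_u\>$.
\end{proof}

\section{Two coefficient categories}\label{s:coeff}

To construct a decomposition of type $W$, we need a category $\A$ and an exact
triangle of endofunctors
\begin{equation}\label{e:triangle}
V'\to V\to\id
\end{equation}
in which $V$ is $e$-periodic and $V'$ is $m'$-periodic. We give one for $m'=3$
and any $e\ge3$, and one for $e=m'=4$.

\subsection*{Complexes with $\partial^e=0$}
Let $\zeta=\exp(2\pi i/e)$. Consider finite-dimensional $\Z$-graded modules over
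$\CC[\partial]/(\partial^e)$, where $\partial$ has degree one, with the tensor
product given by
$$
\partial(x\otimes y)=\partial x\otimes y+\zeta^{|x|}x\otimes\partial y .
$$
The projective modules form a two-sided tensor ideal. Thus the stable category
$\V$, enhanced as the quotient of the bounded derived category by the perfect
complexes, is rigid monoidal. We recall its structure (see \cite{Ci,Ka,Kh}).

As a category, $\V\simeq D^b(A_{e-1})$. Its indecomposable objects are the
uniserial modules $M_{a,b}$ living in degrees $a,\dots,b$, of length
$1\le b-a+1\le e-1$. The unit is $\one=M_{0,0}$, both duals of $M_{a,b}$ are
isomorphic to $M_{-b,-a}$, and $M_{a,b}[1]=M_{b-e+1,a-1}$. The invertible objects
are those of length $1$ or $e-1$. Define the {\em phase}
$$
\phi(M_{a,b})=-(a+b)/e .
$$
It is the horizontal coordinate in the Auslander--Reiten quiver, normalized by
$\phi(M[1])=\phi(M)+1$. For indecomposable $M,M'$,
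\begin{equation}\label{e:window}
\Hom(M,M')\ne0\implies 0\le\phi(M')-\phi(M)\le 1-2/e ,
\end{equation}
and a nonzero map between indecomposables of equal phase is an isomorphism. On
invertible objects $\phi$ is a homomorphism, and
$U^{\otimes e}\simeq\one[e\phi(U)]$.

Put $V=M_{0,1}$. Then
\begin{equation}\label{e:CG}
V\otimes M_{a,b}\simeq M_{a,b+1}\oplus M_{a+1,b},
\end{equation}
where modules of length $0$ or $e$ are zero. The kernel of the projection
$V\to\one$ is the invertible object $V'=M_{1,1}$. Tensoring on the left gives a
triangle \eqref{e:triangle} for $\A=\V$, in which $V'$ is $3$-periodic.

We write $M\mapsto[M]$ for the ring homomorphism $K_0(\V)\to\CC$ given by
$[M_{a,b}]=\zeta^a+\dots+\zeta^b$. It is nonzero on indecomposables and takes
duals to complex conjugates.

Let $\D$ be a smooth and proper right module category over $\V$. For $X,Y\in\D$,
define $\iHom(X,Y)\in\V$ by $\Hom(M,\iHom(X,Y))=\Hom(X\otimes M,Y)$. Then
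$$
\iHom(X\otimes M,Y\otimes M')=M^\vee\otimes\iHom(X,Y)\otimes M' .
$$
Call $X$ {\em exceptional} if $\iHom(X,X)=\one$. In this case $X\otimes\V$ is an
admissible subcategory equivalent to $\V$, and it determines $X$ up to an
invertible factor. Exceptional pairs and collections are defined as usual.
Mutations lift to them by the rule
$$
\sigma(X,Y)=\bigl(\cone(X\otimes\iHom(X,Y)\to Y),\ X\bigr).
$$
If $\sigma(X,Y)=(Z,X)$ and $U,U'$ are invertible, then
$\sigma(X\otimes U,Y\otimes U')=(Z\otimes U',X\otimes U)$.

\begin{lemma}\label{l:rank2}
Let $(X,Y)$ be an exceptional pair, and let $H=\iHom(X,Y)$.
\begin{enumerate}
\item Suppose that $H$ is zero, or invertible, or indecomposable of length $2$
  or $e-2$. Then the orbit of $(X\otimes\V,Y\otimes\V)$ under mutations has $m$
  elements, where $m=2,3,e$ respectively. Moreover,
  $$
  \sigma^m(X,Y)=(X\otimes U,Y\otimes U'),\qquad\phi(U)+\phi(U')=m-2 .
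  $$
\item If the orbit is finite and $|[H]|<2$, then $H$ is as in part (1).
\end{enumerate}
In particular, the functor $V\otimes-$ is $e$-periodic.
\end{lemma}

\begin{proof}
Put $Y_0=Y$, $Y_1=X$, and define $Y_{k+1}$ by the exact triangle
$$
Y_{k+1}\to Y_k\otimes H_k\to Y_{k-1},\qquad H_k=\iHom(Y_k,Y_{k-1}).
$$
Then $\sigma^k(X,Y)=(Y_{k+1}[a],Y_k[b])$ with $a+b=k$. The first map of the
triangle identifies $H_{k+1}$ with $H_k^\vee$.

Let $z_k=\iHom(Y_k,Y_0)$, so that $z_0=\one$ and $z_1=H$. Let
$\mu_k\colon H_k\otimes z_{k-1}\to z_k$ be the composition map. Applying
$\iHom(-,Y_0)$, we get exact triangles
\begin{equation}\label{e:knit}
z_{k-1}\xrightarrow{\ \mu_k^\flat\ }H_{k+1}\otimes z_k
\xrightarrow{\ \mu_{k+1}\ }z_{k+1},
\end{equation}
where $\mu_k^\flat$ is adjoint to $\mu_k$. The right orthogonal of
$Y_{m-1}\otimes\V$ in the category generated by the pair is $Y_m\otimes\V$. So
$\sigma^m$ fixes the pair of subcategories if and only if $z_{m-1}=0$. In that
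case $Y_0\simeq Y_m\otimes z_m$ and $z_m\simeq z_{m-2}[1]$.

(1) If $H=0$, then $z_1=0$. If $H$ is invertible, then $z_2=0$. In the remaining
case, tensoring $Y$ with an invertible object, we may assume that $H=V$. We claim
that for $1\le k\le e-1$ the map $\mu_k$ is split surjective and $z_k$ is
uniserial of length $k+1$, with phase $0$ for even $k$ and $\phi(H)$ for odd $k$.
For $k=e-1$ this means that $z_k=0$.

The claim is clear for $k=1$. Suppose it holds up to some $k\le e-2$. By
\eqref{e:CG}, $H_{k+1}\otimes z_k$ is the sum of $z_{k-1}$ and a module of length
$k+2$ with the same phase. Since $\mu_k\ne0$, the map $\mu_k^\flat$ is nonzero.
Hence it is split injective, and the claim for $k+1$ follows from
\eqref{e:knit}.

This gives the size $m$ of the orbit. In all three cases $\phi(z_m)$ is $1$ for
even $m$ and $1+\phi(H)$ for odd $m$. The same computation for the pair
$(Y_2,Y_1)$ gives $Y_1\simeq Y_{m+1}\otimes z_m'$, with $H$ replaced by $H^\vee$.
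Thus $\phi(z_m)+\phi(z_m')=2$, and $\phi(U)+\phi(U')=m-2$.

(2) Suppose that $H=H'\oplus H''$ with both summands nonzero. Taking duals gives
decompositions $H_k=H_k'\oplus H_k''$. Let $\pi_k\colon H_k\to J_k$ be the
projection to $H'_k$ for odd $k$ and to $H_k''$ for even $k$. We construct split
surjections $p_k\colon z_k\to J_k\otimes\dots\otimes J_1$ with
$p_k\mu_k=\pi_k\otimes p_{k-1}$, starting from $p_0=\id$ and $p_1=\pi_1$.

The map $(\pi_{k+1}\otimes p_k)\mu_k^\flat$ is adjoint to the restriction of
$p_k\mu_k$ to $(\ker\pi_k)\otimes z_{k-1}$, so it is zero. By \eqref{e:knit}, the
split surjection $\pi_{k+1}\otimes p_k$ factors through $\mu_{k+1}$, and this
defines $p_{k+1}$. A tensor product of nonzero objects of $\V$ is nonzero,
because it has a summand with nonzero class in $\CC$. Hence no $z_k$ vanishes,
and the orbit is infinite.

So $H$ is zero or indecomposable. If it has length $l$, then
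$|[H]|=\sin(l\pi/e)/\sin(\pi/e)$, which is at least $2$ for $3\le l\le e-3$.
\end{proof}

\subsection*{An elliptic curve}
Let $\alpha=(1+\sqrt{-7})/2$ and $E=\CC/\Z[\alpha]$. What we need from this curve
is that both $\alpha$ and $\alpha-1$ are isogenies of degree two.

\begin{prop}\label{p:elliptic}
For $\A=D^b(E)$ there is a triangle \eqref{e:triangle} in which both $V$ and $V'$
are $4$-periodic. The operator $M$ induced by $V$ on the numerical Grothendieck
group $\Z^2$ of $E$ satisfies $M^2-M+2=0$.
\end{prop}

\begin{proof}
Let $\Delta\subset E\times E$ be the diagonal, and let
$\PP=\OO(\Delta-E\times0-0\times E)$ be the Poincar\'e bundle. For $a\in\End E$
put $\PP_a=(a\times\id)^*\PP$. Then $\PP_{a+b}\simeq\PP_a\otimes\PP_b$. The
integral functor with kernel $\PP_a$ is $a_*$ followed by the Fourier--Mukai
equivalence.

Choose a line bundle $N$ on $E$ such that $P=\PP_\alpha\otimes p_1^*N$ is trivial
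on $\Delta$. The exact sequence of kernels
$$
0\to P(-\Delta)\to P\to\OO_\Delta\to0
$$
defines the triangle \eqref{e:triangle}. The bundle $P(-\Delta)$ differs from
$\PP_{\alpha-1}$ by line bundles pulled back from the two factors. So, up to
composition with equivalences, $V$ is $\alpha_*$ and $V'$ is $(\alpha-1)_*$.

For an isogeny $a$ of degree two, the functors $a^*$ and $a_*$ are adjoint on
both sides. Each of $a_*a^*$ and $a^*a_*$ is the sum of the identity and an
autoequivalence, namely tensoring with a line bundle of order two and translation
by a point of order two. Thus $a_*$ is spherical, and hence $4$-periodic.

Finally, $a_*$ has determinant $2$ on $\Z^2$, and equivalences have determinant
$1$. So $\det M=\det(M-1)=2$, and the trace of $M$ is $1$.
\end{proof}

\section{The category $\D$}\label{s:D}

From now on $W\neq G_{27}$. If $W=G_{24}$, we take $\A=D^b(E)$ and the triangle
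of Proposition~\ref{p:elliptic}. Otherwise we take $\A=\V$ and the triangle
$M_{1,1}\to M_{0,1}\to\one$. For $i<j$ define an endofunctor of $\A$ by
$$
F_{ij}=\begin{cases}
0&\text{if } m_{ij}=2,\\
V&\text{if } m_{ij}>3,\text{ or if $ij$ is the edge $12$ of a triangle},\\
\id&\text{otherwise.}
\end{cases}
$$

\begin{prop}\label{p:construction}
There is a smooth and proper category $\D=\<\A_1,\dots,\A_n\>$ of type $W$ with
$\A_i\simeq\A$ and gluing functors $F_{ij}$. If $\A=\V$, then $\D$ is a right
$\V$-module category and $\A_i=X_i\otimes\V$ for an exceptional collection
$X_1,\dots,X_n$.
\end{prop}

\begin{proof}
We construct $\D_{\le j}=\<\A_1,\dots,\A_j\>$ inductively, by gluing a copy of
$\A$ to $\D_{\le j-1}$ along a functor $\Phi_j\colon\A\to\D_{\le j-1}$. Then
$\iota_i^R\iota_j=\iota_i^R\Phi_j$ for $i<j$.

Suppose that $j$ has exactly one neighbor $i<j$. The functor
$\iota_i^\sharp=L_{\A_1}\cdots L_{\A_{i-1}}\iota_i$ satisfies
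$\iota_i^R\iota_i^\sharp=\id$, and $\iota_k^R\iota_i^\sharp=0$ for $k\ne i$. We put
$\Phi_j=\iota_i^\sharp F_{ij}$.

If $j=3$ is the last vertex of a triangle, we let $\Phi_3$ be the cone of the
composite
$$
\iota_1V'\to\iota_1V=\iota_1\iota_1^R\iota_2\to\iota_2 .
$$
Then $\iota_2^R\Phi_3=\id$, and $\iota_1^R\Phi_3=\cone(V'\to V)=\id$. The gluing
functor of $(\A_1,L_{\A_2}\A_3)$ is $\iota_1^R\cone(\iota_2\to\Phi_3)=V'[1]$.

By Section~\ref{s:coeff}, all the conditions of Definition~\ref{d:type} hold. If
$\A=\V$, all the functors and maps used commute with the right action of $\V$,
which gives the last statement.
\end{proof}

Theorem~\ref{t:criterion} now provides the subcategories $\D_w$ and proves part
(4) of Theorem~\ref{t:main}. Mutations do not change the components up to
equivalence, so $\D_r\simeq\A$ for every reflection $r\in\NC$. We still have to
show that different elements give different subcategories.

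\section{Euler form}\label{s:euler}

If $\A=\V$, put $K=K_0(\D)\otimes_{K_0(\V)}\CC$ and $\<X,Y\>=[\iHom(X,Y)]$. This
form is antilinear in the first argument. The classes $v_i$ of the objects $X_i$
form a basis of $K$. Put $x=[V]=1+\zeta$.

If $\A=D^b(E)$, put $x=\alpha$. By Proposition~\ref{p:elliptic} we can identify
$\Z^2\otimes\RR$ with $\CC$ so that $V$ acts by $\alpha$. The Euler form of $E$ is
skew-symmetric, so it is a nonzero real multiple of $\operatorname{Im}(\bar zz')$.
Let $K$ be the numerical Grothendieck group of $\D$, tensored with $\RR$. It is
now identified with $\CC^3$, and we let $v_i$ be the standard basis. The usual
Euler form of $\D$ is the same multiple of the imaginary part of a sesquilinear
form $\<\cdot,\cdot\>$. Complex subspaces have the same orthogonals for these two
forms.

In both cases $\<v_i,v_i\>=1$ and $\<v_j,v_i\>=0$ for $i<j$. For $i<j$, the number
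$\<v_i,v_j\>$ is $0$, $x$ or $1$ according as $F_{ij}$ is $0$, $V$ or $\id$. Let
$(y,z)=\<y,z\>+\overline{\<z,y\>}$. For a vector $v$ with $(v,v)=2$, let
$s_v(y)=y-(v,y)v$.

\begin{lemma}\label{l:reflection}
The form $(\cdot,\cdot)$ is positive definite, and $s_i\mapsto s_{v_i}$ identifies
$K$ with the defining representation of $W$ or with its complex conjugate.
\end{lemma}

\begin{proof}
Let $\beta_i$ be roots of the $s_i$ in the defining representation, with
$(\beta_i,\beta_i)=2$. By Theorem~\ref{t:known}(3),
$$
|(\beta_i,\beta_j)|=2\cos(\pi/m_{ij})=|(v_i,v_j)|\qquad(i\ne j).
$$
If the diagram is a tree, we can rescale the $\beta_i$ so that the two Gram
matrices agree.

Otherwise we can make all the entries agree except possibly
$x'=(\beta_1,\beta_2)$ and its conjugate. The reflection $s_2s_3s_2$ then has root
$\beta_3-\beta_2$, so $|1-x'|=2\cos(\pi/m')$. This equals $|1-x|$, since
$|\zeta|=1$ and $|1-\alpha|=\sqrt2$. Together with $|x'|=|x|$, it forces $x'=x$ or
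$x'=\bar x$.
\end{proof}

Call a sequence of vectors $y_1,\dots,y_k\in K$ {\em exceptional} if
$\<y_i,y_i\>=1$ and $\<y_j,y_i\>=0$ for $i<j$. The next lemma is the Hermitian
form of the identity relating the Euler form and the Coxeter element in
\cite[Section 7]{KT}.

\begin{lemma}\label{l:euler}
Let $y_1,\dots,y_k$ be exceptional, let $U$ be their span, and let
$w=s_{y_1}\cdots s_{y_k}$. Then
$$
\<y,(1-w)z\>=(y,z)\qquad\text{for all }y\in U,\ z\in K .
$$
In particular, $U=\im(1-w)$, and $w$ is determined by $U$.
\end{lemma}

\begin{proof}
Put $z_i=s_{y_{i+1}}\cdots s_{y_k}z$. Then $z-z_i=\sum_{j>i}(y_j,z_j)y_j$ and
$z_0=wz$. Hence
$$
\<y_i,z-wz\>=(y_i,z_i)+\sum_{j>i}(y_j,z_j)(y_i,y_j)
=(y_i,z_i)+(y_i,z-z_i)=(y_i,z).
$$
We have $\im(1-w)\subset U$, and both forms are non-degenerate on $U$. The last
statements follow.
\end{proof}

\begin{thm}\label{t:injective}
Parts (1)--(3) of Theorem~\ref{t:main} hold.
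\end{thm}

\begin{proof}
For an admissible subcategory $\B$, let $K(\B)\subset K$ be the span of the
classes of its objects. Suppose that for some decomposition in our orbit we have
$K(\B_i)=\CC y_i$, where $y_1,\dots,y_n$ is exceptional. Then
$K(L_{\B_i}\B_{i+1})$ is the right orthogonal of $\CC y_i$ in
$\CC y_i+\CC y_{i+1}$. It is spanned by
$$
y_{i+1}-\<y_i,y_{i+1}\>y_i=s_{y_i}(y_{i+1}).
$$
The new sequence of vectors is again exceptional, and its reflections are
obtained by the Hurwitz move $\sigma_i$.

Thus for every $(r_1,\dots,r_n)\in\Red(C)$ there is an exceptional sequence with
$K(\D_{r_i})=\CC y_i$ and $r_i=s_{y_i}$. By Lemma~\ref{l:euler}, the space
$K(\D_w)$ equals $\im(1-w)$, has dimension $\ell(w)$, and determines $w$. So
$w\mapsto\D_w$ is injective, and the surjection in
Theorem~\ref{t:criterion}(2) is a bijection. This proves part (2). Part (3)
follows from the two lemmas, applied with $w=C$.

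Finally, suppose that $\D_w=\<\D_u,\D_v\>$. Concatenating the exceptional
sequences for $u$ and $v$ gives an exceptional sequence which spans $K(\D_w)$. By
Lemma~\ref{l:euler}, $w=uv$, and comparing dimensions gives
$\ell(w)=\ell(u)+\ell(v)$. The converse is in Theorem~\ref{t:criterion}.
\end{proof}

\begin{remark}\label{r:G27}
Theorem~\ref{t:criterion} and the gluing in Section~\ref{s:D} also apply to
$G_{27}$. What is missing is a triangle \eqref{e:triangle} on a nonzero category
in which $V$ is $5$-periodic and $V'$ is $4$-periodic. Its class would be a plane
triangle with sides $1$, $\sqrt2$ and $(1+\sqrt5)/2$. By Lemma~\ref{l:rank2},
the categories $\V$ contain no such triangle. We do not know whether it exists
elsewhere.
\end{remark}

\section{Periodicity of the Coxeter functor}\label{s:period}

In the rest of the paper $W\ne G_{24}$, so $\A=\V$. For each reflection $r\in\NC$
we have $\D_r=X_r\otimes\V$ for an exceptional object $X_r$.

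The Serre functor of $\V$ takes $\one$ to an invertible object $\omega$ of phase
$1-2/e$. Define an autoequivalence of $\D$ by
$$
\nu(X)=S(X\otimes\omega^{-1}).
$$
Since $S$ commutes with autoequivalences, $\nu(X\otimes U)\simeq\nu(X)\otimes U$
for invertible $U$. Left mutation of an admissible subcategory $\B$ through
$\B^\perp$ is given by the functor $S\circ S_\B^{-1}$ \cite{BK}. So for every full
exceptional collection,
\begin{equation}\label{e:helix}
\sigma_1\cdots\sigma_{n-1}(Y_1,\dots,Y_n)=(\nu Y_n,Y_1,\dots,Y_{n-1}).
\end{equation}
Thus $\tau=\nu[-1]$ is the analog of the Coxeter functor. For a Dynkin quiver one
has $\tau^h=[-2]$, and the next theorem extends this formula.

\begin{thm}\label{t:period}
For every reflection $r\in\NC$ we have $\nu^h(X_r)\simeq X_r\otimes U_r$, where
$U_r$ is invertible of phase $h-2$. In particular,
$\tau^{2h}X_r\simeq X_r[-4]$, and $\tau^hX_r\simeq X_r[-2]$ if $e$ is odd.
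\end{thm}

\begin{proof}
Since $C^h=1$, the functor $\nu^h$ preserves $\D_r\simeq\V$. An autoequivalence of
$\V$ preserves the boundary of its Auslander--Reiten quiver, which consists of
the invertible objects. So $\nu^hX_r\simeq X_r\otimes U_r$ with $U_r$ invertible,
and $\nu^{eh}X_r\simeq X_r[e\phi(U_r)]$.

First we show that $\phi(U_r)$ does not depend on $r$. Suppose that
$\iHom(X_r,X_{r'})\ne0$. Then $\Hom(X_r,X_{r'}\otimes U)\ne0$ for some invertible
$U$. Applying powers of $\nu^{eh}$ and using properness, we get
$\phi(U_r)=\phi(U_{r'})$. The diagram of $W$ is connected, and every $X_r$ has
$\iHom(X_i,X_r)\ne0$ for some $i$. Hence all the $\phi(U_r)$ are equal to one
number $t$.

We find $t$ by averaging. For $\mathbf r=(r_1,\dots,r_n)\in\Red(C)$ and
$\beta\in\Br_n$, write $\beta\mathbf r=(r_1',\dots,r_n')$. Then
$$
\beta(X_{r_1},\dots,X_{r_n})=(X_{r_1'}\otimes N_1,\dots,X_{r_n'}\otimes N_n)
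$$
with $N_i$ invertible. Put $a(\beta,\mathbf r)=\sum\phi(N_i)$. Mutations only
permute invertible factors, so
$a(\beta'\beta,\mathbf r)=a(\beta',\beta\mathbf r)+a(\beta,\mathbf r)$. The
average $\bar a(\beta)$ of $a(\beta,\mathbf r)$ over the finite set $\Red(C)$ is
therefore a homomorphism $\Br_n\to\mathbb Q$. By \eqref{e:helix}, the braid
$(\sigma_1\cdots\sigma_{n-1})^{nh}$ applies $\nu^h$ to each member of a
collection. Hence
\begin{equation}\label{e:average}
t=h\sum_{i=1}^{n-1}\bar a(\sigma_i).
\end{equation}

Let $f_k$ be the number of additive factorizations of $C$ into $k$ nontrivial
factors, so that $f_n=|\Red(C)|$. Every exceptional pair in our collections has a
finite orbit. It also satisfies $|[H]|<2$, because $(\cdot,\cdot)$ is positive
definite. By Lemma~\ref{l:rank2}, the sum of $a(\sigma_i,\mathbf r)$ over a
$\sigma_i$-orbit of size $m$ is $m-2$. By Hurwitz transitivity in length two, the
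$\sigma_i$-orbits correspond to the factorizations into $n-1$ nontrivial factors
whose $i$-th factor has length two. Summing over $i$, we get
$$
\sum_i\bar a(\sigma_i)=(n-1)-2f_{n-1}/f_n .
$$

The ratio on the right is known (cf.\ \cite{Ri}). Indeed,
Theorem~\ref{t:known}(2) says that
$$
\sum_jf_j\binom kj=\prod_i\frac{(k-1)h+d_i}{d_i}.
$$
Dividing the coefficient of $k^{n-1}$ by that of $k^n$ on each side gives
$$
\frac{nf_{n-1}}{f_n}-\binom n2=\sum_i\frac{d_i-h}{h}=\frac nh-\frac n2 .
$$
So $f_{n-1}/f_n=(n-2)/2+1/h$, and $\sum\bar a(\sigma_i)=1-2/h$. By
\eqref{e:average}, $t=h-2$.

Finally, an invertible object $M_{a,a}[b]$ has integer phase only if $e$ divides
$2a$, and $M_{e,e}\simeq\one[-2]$. So $U_r^{\otimes2}\simeq\one[2h-4]$, and
$U_r\simeq\one[h-2]$ if $e$ is odd.
\end{proof}

\begin{cor}\label{c:CY}
For every reflection $r\in\NC$ and every object $X\in\D_r$, we have
$S^{eh}X\simeq X[2eh-2e-2h]$.
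\end{cor}

\begin{proof}
For $X=X_r\otimes U$ with $U$ invertible,
$$
S^{eh}X\simeq\nu^{eh}(X)\otimes\omega^{\otimes eh}\simeq X[e(h-2)+h(e-2)].
$$
An autoequivalence of $D^b(A_{e-1})$ which fixes every boundary vertex of the
Auslander--Reiten quiver fixes every vertex.
\end{proof}

\section{Relationship with finite-dimensional algebras}\label{s:algebra}

It remains to prove part (5) of Theorem~\ref{t:main}. For $p\in\Z$, let
$T_p\in\V$ be the sum of all indecomposables of phase $p/e$ or $(p+1)/e$. These
form a bipartite slice in the Auslander--Reiten quiver. So $T_p$ is a tilting
object of $\V$, and $\End T_p$ is a path algebra of type $A_{e-1}$.

Each nonzero $F_{ij}$ is given by the object $\one$ or $V$, of phase $0$ or $-1/e$
respectively. In analogy with the height functions of \cite{KT}, choose integers
$p_1,\dots,p_n$ such that
$$
p_j-p_i+e\phi(F_{ij})\in\{0,1\}\qquad\text{for every edge }i<j .
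$$
For a triangle we can take $p_1=0$, $p_2=p_3=1$. The other values can then be
chosen one at a time.

\begin{thm}
The object $T=\bigoplus_iX_i\otimes T_{p_i}$ is a tilting object of $\D$, and the
algebra $\Lambda=\End T$ satisfies part (5) of Theorem~\ref{t:main}.
\end{thm}

\begin{proof}
Clearly $T$ generates $\D$. Let $i<j$ be an edge, and let $M,M'$ be
indecomposable summands of $T_{p_i},T_{p_j}$. Then
$$
\Hom(X_i\otimes M,X_j\otimes M'[k])=\Hom(M,F_{ij}\otimes M'[k]).
$$
By \eqref{e:CG}, the phase of any indecomposable summand of $F_{ij}\otimes M'[k]$
exceeds $\phi(M)$ by a number between $k-1/e$ and $k+2/e$. Since $e\ge3$,
\eqref{e:window} shows that this space vanishes for $k\ne0$. Hence $T$ is
tilting, and $\D\simeq D^b(\Lambda)$.

The algebra $\Lambda$ is block triangular with diagonal blocks $\End T_{p_i}$. So
its quiver is acyclic and has $(e-1)n$ vertices. The formula for $S^{eh}\Lambda$
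is Corollary~\ref{c:CY}.
\end{proof}

In the terminology of \cite{HI}, the algebra $\Lambda$ is twisted fractionally
Calabi--Yau of dimension $(1-2/e)+(1-2/h)$.

\begin{example}
If $W$ is the Weyl group of a Dynkin quiver $I$, then $\D$ is the tensor product
of $D^b(I)$ and $\V$, and we recover the picture of \cite{KT,IT} with coefficients
in $\V$. For the non-real exceptional groups, Theorem~\ref{t:main} gives the
following numbers.
$$
\begin{array}{c|c|c|c|c|c}
W&h&\text{subcategories }\D_w&\text{decompositions}
 &\text{vertices of }\Lambda&\text{dimension}\\ \hline
G_{24}&14&30&49&-&-\\
G_{29}&20&112&500&12&7/5\\
G_{33}&18&308&4374&10&11/9\\
G_{34}&42&1584&100842&12&9/7
\end{array}
$$
\end{example}

\end{document}
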